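\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Generic compact Lorentzian manifolds\\ and the incompleteness of their geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a closed manifold of dimension at least three, no Lorentzian metric is stably complete for the $C^1$ topology. In fact, the metrics of an open and dense set are at once timelike, null and spacelike incomplete. We also prove that incompleteness is the typical behaviour of an individual geodesic: for a generic metric of class $C^1$, an open and dense set of initial vectors, which is also dense in the null cone, gives geodesics that are incomplete in both directions. The proof closes up null geodesics into attracting ones, and then steers an arbitrary geodesic into their basin.
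\end{abstract}

\section{Introduction}
\subsection{On the completeness of compact Lorentzian manifolds}

The Hopf--Rinow theorem fails in Lorentzian signature, and much work has gone into finding hypotheses that make a compact Lorentzian manifold geodesically complete. It is enough that the metric has constant curvature (Carri\`ere \cite{Ca}, Klingler \cite{Kl}), or more generally is locally symmetric (Allout--Hanounah \cite{AH}). It is also enough that there is a timelike conformal Killing field (Romero--S\'anchez \cite{RS}) or a parallel null vector field (Mehidi--Zeghib \cite{MZ}). For surfaces with a Killing field, completeness and the ways in which it fails are described in detail by S\'anchez \cite{Sa}, Bavard--Mounoud \cite{BM} and Mehidi \cite{Me}.

Each of these hypotheses can be destroyed by an arbitrarily small perturbation. This leaves a basic question. Is completeness itself exceptional, or are there open sets of complete metrics that no criterion has detected?

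\medskip\noindent
\textbf{Dimension two.} Here the answer is known. Carri\`ere and Rozoy \cite{CR} relate completeness on $T^2$ to the dynamics of the two null foliations. A hyperbolic closed leaf is an incomplete geodesic, and a generic foliation of the torus has such a leaf. So a generic Lorentzian torus is incomplete, in every $C^r$ topology. The argument uses the dynamics of circle diffeomorphisms, which has no counterpart in higher dimension.

\subsection{On the stability of completeness}

The study of stability goes back to Lerner \cite{Le}. Its usual setting is the $C^1$ topology, since the geodesic equation depends on the $1$-jet of the metric. Examples of Williams show that completeness and incompleteness can both be unstable (see \cite[Chapter 7]{BEE}). Beem and Ehrlich \cite{BE} prove that causal completeness is stable in the fine $C^1$ topology for causally pseudoconvex manifolds with no imprisoned causal geodesic. These assumptions exclude compact manifolds. To our knowledge, the compact case has remained open in every dimension $n\geq3$. We settle it here.

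For a closed manifold $M$, denote by $\mathcal L(M)$ and $\mathcal L^1(M)$ the spaces of Lorentzian metrics of class $C^\infty$ and $C^1$. Both are given the $C^1$ topology. The first is dense in the second, which is a Baire space. The geodesics of a $C^1$ metric exist but may fail to be unique; our statements concern all of them.

\begin{definition}
A vector $v\in TM$ is \emph{stably incomplete} for $g$ if, for all $(g',v')$ in a neighborhood of $(g,v)$ in $\mathcal L^1(M)\times TM$, every maximal geodesic of $g'$ with initial velocity $v'$ is defined on a bounded interval. If the interval is only required to be bounded above, we say that $v$ is \emph{stably forward incomplete}.
\end{definition}

\begin{theorem}\label{main}
Let $M$ be a closed manifold of dimension $n\geq3$, let $g_0\in\mathcal L(M)$, and let $v_0$ be a nonzero tangent vector. There are pairs $(g,v)\in\mathcal L(M)\times TM$ arbitrarily close to $(g_0,v_0)$ such that $g(v,v)=g_0(v_0,v_0)$ and $v$ is stably incomplete for $g$.
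\end{theorem}

\begin{corollary}\label{opendense}
There is an open and dense subset of $\mathcal L(M)$ whose elements are timelike, null and spacelike incomplete, and have an incomplete closed null geodesic. In particular, the complete metrics are nowhere dense.
\end{corollary}

Thus no $C^1$-open condition implies completeness on a closed manifold. Moreover, null completeness is a conformal invariant in the compact case, so a metric in this open dense set is not even conformal to a complete one. The next theorem says that a generic metric has not merely some incomplete geodesics, but a generic set of them.

\begin{theorem}\label{generic}
For $g$ in a residual subset of $\mathcal L^1(M)$, the stably incomplete vectors form an open and dense subset of $TM$, whose intersection with the null cone of $g$ is dense in that cone.
\end{theorem}

The method is local. It also shows that a non-imprisonment assumption, such as the one in \cite{BE}, is necessary for stability on any manifold.

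\begin{proposition}\label{noncompact}
Let $(M,g_0)$ be a smooth Lorentzian manifold of dimension $n\geq 3$, compact or not. Suppose that one end of a maximal null geodesic stays in a compact set. Then there are arbitrarily $C^1$-small perturbations of $g_0$, supported in a fixed compact set, which are timelike, null and spacelike incomplete.
\end{proposition}

We do not know whether Corollary \ref{opendense} holds in the $C^r$ topology for $r\geq2$. Nor do we know whether the open dense set of Theorem \ref{generic} has full measure.

\medskip\noindent
\textbf{The method and its sources.} Rifford \cite{Ri} closes Riemannian geodesics by $C^1$-small perturbations concentrated near a curve. We use this idea, but two new difficulties arise. First, null geodesics are rigid: a recurrent null geodesic may have no closed causal curve near it (Example \ref{rigid}). We deal with this by widening the cones and then adding small oscillations to the curve, in the manner of convex integration \cite{Gr}. Second, a timelike or spacelike geodesic must be brought to unbounded velocity, and then delivered into the basin of a closed null geodesic that has itself been created by a perturbation. For the first step we use the principle of control theory that recurrence implies controllability \cite{Ju}. For the second, we make the oscillation lemma uniform on a $C^1$-neighborhood of $g_0$, so that it can be applied again after the first perturbation. The final blow-up is that of Misner's spacetime \cite{HE}, with a focusing term added.

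\medskip
Section \ref{S2} introduces approximate geodesics and a local model of incompleteness. Section \ref{S3} constructs the approximate geodesics that we need. Section \ref{S4} contains the proofs of the results above, followed by examples.

\tableofcontents

\section{Approximate geodesics and sinks}\label{S2}

Metrics have signature $(-,+,\dots,+)$. We fix a closed manifold $M$ of dimension $n\geq3$ and a metric $g_0\in\mathcal L(M)$. Choose a $g_0$-timelike line field, with unit local sections $T$, and set
\[
\langle\cdot,\cdot\rangle=g_0+2\,g_0(T,\cdot)^2,\qquad \bar\xi=\xi+2\,g_0(\xi,T)\,T .
\]
The first is a Riemannian metric, with norm $|\cdot|$, and $g_0(\bar\xi,\xi)=|\xi|^2$. We use it to define the $C^0$ and $C^1$ norms $\|\cdot\|_0$ and $\|\cdot\|_1$. Its unit sphere bundle $SM$ is identified with the bundle of oriented directions.

The covariant derivative along a curve is denoted by $D$ for the Lorentzian metric under discussion, and by $D^0$ for $g_0$. A curve is \emph{null} if its velocity is everywhere null and nonzero, and \emph{non-null} if its velocity is nowhere null.

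\subsection{Approximate geodesics}

\begin{definition}[weighted curves]
A \emph{weighted curve} is a smooth immersion $c(t)$ together with a smooth function $\kappa(t)$. Its \emph{defect} for a smooth metric $g$ is
\[
A=Dc'+\kappa c'.
\]
It is an \emph{$\eps$-geodesic} of $g$ if $g(A,c')=0$ and $|A|<\eps|c'|^2$.
\end{definition}

The weight records a second parameter. Let $V>0$ solve $V'=\kappa V$, and define $s$ by $ds=dt/V$. In the parameter $s$, the velocity is $\dot c=Vc'$ and the acceleration is $V^2A$. So $A=0$ means that $c$ is a geodesic with affine parameter $s$. An $\eps$-geodesic is a curve for which $g(\dot c,\dot c)$ is a constant $\sigma$ and the acceleration is smaller than $\eps|\dot c|^2$. Setting $w=g(c',c')$, we have
\begin{equation}\label{norm}
g(A,c')=0\iff w'=-2\kappa w\iff w=\sigma/V^2\ \text{ for a constant }\sigma .
\end{equation}
For a null curve this condition always holds, and for a non-null curve it determines $\kappa$. Hence a $C^2$-small deformation of a compact $\eps$-geodesic, among curves of the same causal type, is again an $\eps$-geodesic.

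The \emph{multiplier} of a closed weighted curve is $\exp\oint\kappa\,dt$. It is the factor by which $\dot c$ is multiplied after one turn.

Finally, if $g=g_0$ and $|c'|=1$, then
\begin{equation}\label{kappa}
\kappa=\kappa_0(c')+\langle A,c'\rangle ,
\end{equation}
where $\kappa_0$ is a smooth function on $SM$, given by the difference between the two Levi-Civita connections. We fix $K=\max|\kappa_0|+2$.

\begin{lemma}[realization]\label{realize}
There is a constant $C_0$ with the following property. Let $g\in\mathcal L(M)$ satisfy $\|g\|_0\leq2$, and let $(c,\kappa)$ be an $\eps$-geodesic of $g$ which is an embedded compact arc or an embedded circle. Then $(c,\kappa)$ has zero defect for a smooth metric $g+k$, where $k$ vanishes along $c$ and $\|k\|_1\leq C_0\eps$. One can take $\|k\|_0$ arbitrarily small, and $k$ supported arbitrarily close to $c(\operatorname{supp}A)$.
\end{lemma}

\begin{proof}
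The covector field $a=g(A,\cdot)$ vanishes on $c'$. If $c$ is an arc, prolong it slightly and extend $a$ to a compactly supported covector field with the same property and essentially the same bound. On a tubular neighborhood of $c$, let $\varphi$ be the fibrewise linear function with $d\varphi=a$ along $c$. Let $\theta$ be a $1$-form equal to $\langle c',\cdot\rangle/|c'|^2$ along $c$. Set
\[
k=2\,\chi(d/r)\,\varphi\;\theta\otimes\theta ,
\]
where $d$ is the distance to $c$ and $\chi$ is a fixed cutoff function equal to $1$ near $0$. As $r\to0$ we have $\|k\|_0=O(r)$, and $\|k\|_1$ is at most a universal constant times $\sup|a||\theta|^2$, plus $O(r)$. This gives the stated bounds.

Along $c$ we have $k=0$ and $\nabla k=2\,a\otimes\theta\otimes\theta$. So the covariant derivative $\hat D$ of $g+k$ satisfies, for every vector $\xi$,
\[
g(\hat Dc'-Dc',\xi)=(\nabla_{c'}k)(c',\xi)-\tfrac12(\nabla_\xi k)(c',c')=-a(\xi).
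\]
Thus $\hat Dc'=Dc'-A$, and the new defect is zero.
\end{proof}

\subsection{A local model of incompleteness}

For $\mu>0$ and $R\in O(n-2)$, consider the metric
\[
h_\mu=2\,dt\,dz+(2\mu z-|y|^2)\,dt^2+|dy|^2
\]
on the quotient of $\R\times\R\times\R^{n-2}$ by $(t+1,z,y)\sim(t,z,Ry)$.

\begin{definition}[sinks]
A closed null geodesic $\gamma$ is a \emph{sink} if a neighborhood of $\gamma$ is isometric to a neighborhood of the circle $\{z=0,\ y=0\}$ in one of these models, with $\gamma$ oriented by $\partial_t$. We denote by $\Gamma\subset SM$ its circle of tangent directions.
\end{definition}

\begin{lemma}\label{makesink}
An embedded closed null geodesic $\gamma$ of $g\in\mathcal L(M)$ with multiplier $\lambda>1$ is a sink for smooth metrics that are arbitrarily $C^1$-close to $g$, equal to $g$ along $\gamma$, and equal to $g$ outside an arbitrarily small neighborhood of $\gamma$.
\end{lemma}

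\begin{proof}
Set $\mu=\log\lambda$, and parametrize $\gamma$ by $t\in\R/\Z$ so that $D\gamma'=-\mu\gamma'$. The holonomy around $\gamma$ is a Lorentz transformation with eigenvector $\gamma'(0)$ and eigenvalue $\lambda\neq1$. It therefore has a second null eigenvector, with eigenvalue $1/\lambda$, and acts by an orthogonal map on the complement of these two. This gives a periodic null field $Z$ with $g(Z,\gamma')=1$ and $DZ=\mu Z$. It also gives parallel orthonormal fields $E_1,\dots,E_{n-2}$, orthogonal to $\gamma'$ and $Z$, whose monodromy is an element $R\in O(n-2)$.

In the coordinates $\exp_{\gamma(t)}(zZ+\sum y_iE_i)$, one has
\[
g=2\,dt\,dz+2\mu z\,dt^2+|dy|^2+O(z^2+|y|^2).
\]
Hence $g-h_\mu$ vanishes to second order along $\gamma$. Interpolating between $h_\mu$ and $g$ in a tube of radius $r$ changes $g$ by $O(r)$ in the $C^1$ norm.
\end{proof}

\begin{lemma}\label{trap}
Let $\gamma$ be a sink of $g\in\mathcal L(M)$. There are a compact neighborhood $B$ of $\Gamma$ in $SM$ and a neighborhood $\mathcal V$ of $g$ in $\mathcal L^1(M)$ such that:
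\begin{enumerate}
\item if the direction of a geodesic of $g$ enters $B$, then it converges to $\Gamma$;
\item for $g'\in\mathcal V$, every geodesic of $g'$ whose direction enters $B$ is forward incomplete;
\item if $g'\in\mathcal V$ is smooth, one of these is a closed null geodesic.
\end{enumerate}
Consequently, if the direction of the geodesic of $g$ issued from $v$ converges to $\Gamma$, then $v$ is stably forward incomplete.
\end{lemma}

\begin{proof}
Two of the geodesic equations of $h_\mu$ are $\ddot t=\mu\dot t^2$ and $\ddot y=-y\,\dot t^2$. Parametrize geodesics by $t$, and set $w=h_\mu(c',c')=2z'+2\mu z-|y|^2+|y'|^2$. Then $(t,z,w,y,y')$ are coordinates on $SM$ near $\Gamma$. By (\ref{norm}), the motion of directions is given by
\[
z'=-\mu z+\tfrac12\big(w+|y|^2-|y'|^2\big),\qquad w'=-2\mu w,\qquad y''+\mu y'+y=0 .
\]
This system is autonomous and $O(n-2)$-equivariant. All eigenvalues of its linearization at the origin have negative real part. It thus has an $O(n-2)$-invariant positive definite quadratic Lyapunov function $\Phi(z,w,y,y')$. Take $B=\{\Phi\leq r\}$ with $r$ small. This gives (1).

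Consider the inequalities $\Phi'<0$ on $\partial B$ and $\ddot t>\frac\mu2\dot t^2$ on $B$. They are strict, and involve only the values of the Christoffel symbols on a compact set. So they hold for all $g'$ which are $C^1$-close to $g$. A geodesic of $g'$ whose direction enters $B$ cannot leave it, and $\dot t$ blows up in finite affine time. This gives (2).

The null directions of $g'$ form a hypersurface $C^1$-close to $\{w=0\}$, which meets the ellipsoid $B\cap\{t=0\}$ in a closed disc. If $g'$ is smooth, the return map sends this disc continuously into itself. Brouwer's theorem gives (3).

For the last assertion, the geodesic issued from $v$ enters the interior of $B$ in finite time. By Gronwall's inequality, so does every geodesic of $g'$ issued from $v'$, for $(g',v')$ close to $(g,v)$.
\end{proof}

\section{Construction of approximate geodesics}\label{S3}

\subsection{Prescribing the norm of the velocity}

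The following lemma raises $g(c',c')$ to a prescribed value while keeping the defect small. Its constants depend neither on the length of the curve nor on the second derivatives of $g$.

Let $\ell>0$ be a small constant depending only on $g_0$; it is fixed in the proof, and any smaller value would do. An interval or a circle of length at least $1$ will be subdivided into \emph{steps} of lengths between $\ell$ and $2\ell$.

\begin{lemma}[oscillation]\label{osc}
For every $\eps>0$ there is $\delta=\delta(\eps)\in\,]0,\eps]$ with the following property. Let $g\in\mathcal L(M)$ satisfy $\|g-g_0\|_1\leq\delta$. Let $(c,\kappa)$ be a weighted curve, defined on a compact interval or a circle of length at least $1$, and let $w$ be a solution of $w'=-2\kappa w$. Suppose that
\[
\tfrac12\leq|c'|\leq2,\qquad|\kappa|\leq K,\qquad|D^0c'+\kappa c'|\leq\delta,\qquad0<w-g(c',c')\leq\delta .
\]
Then there is a curve $\tilde c$ with the same domain such that $g(\tilde c',\tilde c')=w$, $|\tilde c'|\leq4$, and $(\tilde c,\kappa)$ is an $\eps$-geodesic of $g$. At each subdivision point,
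\begin{equation}\label{ends}
\tilde c=c,\qquad\tilde c'=c'+\zeta\,\overline{c'},
\end{equation}
where $\zeta$ is the small root of $g(c'+\zeta\overline{c'},c'+\zeta\overline{c'})=w$. In particular, $\zeta=O(w-g(c',c'))$.
\end{lemma}

\begin{proof}
The constants in $O(\cdot)$ depend only on $g_0$, and those in $O_\ell(\cdot)$ also depend on $\ell$. Parallel transport and $\exp$ refer to $g_0$. We work on one step $[t_0,t_1]$, and introduce three objects there.

\begin{itemize}
\item A vector field $W$ along $c$, obtained by interpolating with a cutoff function between the parallel extensions of $\overline{c'(t_0)}$ and of $\overline{c'(t_1)}$. It is parallel near the ends, so the fields on consecutive steps fit together smoothly. The two extensions differ by $O(\ell)$. Hence $D^0W=O(1)$ and $(D^0)^2W=O_\ell(1)$, and $g_0(W,c')\geq1/5$ if $\ell$ is small.

\item A parallel field $E$ such that $E(t_0)$ is a unit vector, $g_0$-orthogonal to $T$ and to $c'(t_0)$. It exists because $n\geq3$. We have $g_0(E,E)=1$. The bound on the defect gives $g_0(E,c')=O(\delta)$ on the step.

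\item The function $\psi(t)=\ell\,\psi_0\big(\frac{t-t_0}{t_1-t_0}\big)$, where $\psi_0$ is a fixed nonzero function with compact support in $]0,1[$. We have $\psi=O(\ell)$, $\psi'=O(1)$, and $\int\psi'^2$ is bounded below by a constant times $\ell$.
\end{itemize}

Let $\rho_0$ be small and take $\delta\leq\rho_0^3$. For a constant $\rho\in[0,\rho_0]$, we look for a curve of the form
\[
\tilde c=\exp_c\xi,\qquad\xi=z(t)\,W+\rho\,\psi E .
\]
For small $z,z',\rho$, the derivative of $g(\tilde c',\tilde c')$ with respect to $z'$ is close to $2g_0(W,c')$. So $g(\tilde c',\tilde c')=w$ is a smooth first order differential equation for $z$. We solve it with $z(t_0)=0$.

By the Jacobi equation along $u\mapsto\exp_c(u\xi)$, the vector $\tilde c'$ is the parallel transport of $c'+D^0\xi$, up to $O(|\xi|^2)$. Here $D^0\xi=z'W+zD^0W+\rho\psi'E$. Since $g-g_0$ and $w-g_0(c',c')$ are $O(\delta)$, the equation reads
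\begin{equation}\label{zeq}
2g_0(W,c')\,z'=-\rho^2\psi'^2+O\big(|z|+z'^2+\rho|z'|+\ell^2\rho^2+\delta\big).
\end{equation}
By Gronwall's inequality, the solution exists on the whole step, and $z=O(\ell\rho_0^2)$, $z'=O(\rho_0^2)$.

\medskip\noindent
\textbf{Claim 1:} $z(t_1)=0$ for some $\rho\in\,]0,\rho_0[$.

Suppose first that $\rho=0$. Wherever $z=0$ we have $\tilde c'=c'+z'W$, and $w>g(c',c')$ forces $z'>0$. Hence $z(t_1)>0$. Suppose next that $\rho=\rho_0$. Integrating (\ref{zeq}) gives
\[
z(t_1)\leq-C^{-1}\ell\rho_0^2+C(\ell^2\rho_0^2+\ell\rho_0^3),
\]
where $C$ depends only on $g_0$. This is negative once $\ell$ and $\rho_0$ are small, and we now fix $\ell$. The claim follows from the intermediate value theorem.

\medskip
Make this choice on every step. Near a subdivision point $\psi$ vanishes, so $z$ solves the same equation on both sides, with the same value $0$ at that point. The resulting curve $\tilde c$ is therefore smooth and satisfies (\ref{ends}).

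\medskip\noindent
\textbf{Claim 2:} the defect $\tilde A$ of $(\tilde c,\kappa)$ for $g$ is $O_\ell(\rho_0)$.

In local coordinates, $c$, $W$, $E$ and $\psi$ are $O_\ell(1)$ in the $C^2$ norm. The Christoffel symbols of $g$ and $g_0$ differ by $O(\delta)$. Differentiating $\tilde c$ twice therefore gives
\[
\tilde A=z''\,\tilde W+O_\ell(\rho_0),\qquad\text{where }\ \tilde W=d\exp_\xi(W).
\]
By (\ref{norm}), $g(\tilde A,\tilde c')=0$. Since $g(\tilde W,\tilde c')$ is bounded away from zero, we get $z''=O_\ell(\rho_0)$, and the claim follows.

\medskip
Finally, $\tilde c'=c'+O(\rho_0)$ in coordinates. It remains to choose $\rho_0$ small in terms of $\eps$.
\end{proof}

\subsection{General position for null curves}

Lemma \ref{realize} requires embedded curves. Non-null curves can be perturbed freely, but null curves are subject to a constraint.

\begin{lemma}\label{genpos}
Let $g\in\mathcal L(M)$, and let $Q\subset M$ be a countable union of compact smooth arcs. Let $c$ be one of the following:
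\begin{enumerate}
\item a null or non-null compact arc, and $J$ a closed terminal subinterval of its domain;
\item a closed null curve, and $J$ a closed subinterval of its domain outside which $c$ is not a pregeodesic.
\end{enumerate}
Then $c$ is a $C^\infty$-limit of curves $\hat c$ of the same causal type, equal to $c$ on $J$, such that for every $t\notin J$ the point $\hat c(t)$ is neither in $Q$ nor a multiple point of $\hat c$.
\end{lemma}

\begin{proof}
For a non-null arc this is ordinary general position, since $n\geq3$. Suppose that $c$ is null. Let $\mathcal X$ be the space of null curves equal to $c$ on $J$ which, in case (2), are not pregeodesics outside $J$. It is a Baire space for the $C^\infty$ topology.

Let $\hat c\in\mathcal X$. Call a vector field $\xi$ along $\hat c$ \emph{admissible} if it vanishes near $J$ and $g(D\xi,\hat c')=0$. On an interval where $D\hat c'$ is nowhere proportional to $\hat c'$, we can choose a field $N$ with $g(N,\hat c')=0$ and $g(N,D\hat c')=1$. Then $g(DN,\hat c')=-1$.

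\medskip\noindent
\textbf{Claim 1:} any admissible fields $\xi_1,\dots,\xi_m$ are the partial derivatives at $a=0$ of a smooth family $\hat c_a\in\mathcal X$, with $a\in\R^m$ small and $\hat c_0=\hat c$.

Choose a field $W$ with $g(W,\hat c')=1$. In case (2), choose also a nonzero bump function $\phi\geq0$, supported outside $J$ in an interval where $N$ is defined. In case (1), take $\phi=0$. Consider the curves
\[
\exp_{\hat c}\Big(\sum a_i\xi_i+b\,\phi N+zW\Big).
\]
The null condition is a first order differential equation for $z$, which we solve starting from an end of $J$ with the value $0$. Its linearization at $(a,b)=0$ is $z'+g(DW,\hat c')z=b\phi$. Hence $\partial_az=0$ there, which settles case (1).

In case (2), the value of $z$ at the other end of $J$ has nonzero derivative in $b$. By the implicit function theorem it vanishes for $b=b(a)$, with $db(0)=0$. By uniqueness, $z$ then vanishes near both ends of $J$, and the curve closes up smoothly.

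\medskip\noindent
\textbf{Claim 2:} a generic element of $\mathcal X$ is not a pregeodesic on any interval outside $J$.

Fix such an interval. The condition is open. If $\hat c$ is a pregeodesic on it, choose a field $\xi$ orthogonal to $\hat c'$, compactly supported in the interval, and not everywhere tangent to $\hat c$. This is possible as $n\geq3$, and $\xi$ is admissible. The variation field of a family of pregeodesics is a Jacobi field up to a tangential term, and $\xi$ is not of this form. So the family given by Claim 1 contains curves arbitrarily close to $\hat c$ which are not pregeodesics on the interval. Countably many intervals suffice.

\medskip\noindent
\textbf{Claim 3:} along a curve as in Claim 2, there are admissible fields with any given value at a given $t\notin J$, supported arbitrarily close to $t$.

Let $\xi_0$ be the parallel field with the given value. Let $\chi$ be a cutoff function equal to $1$ near $t$, whose derivative is supported in intervals where $N$ is defined. The field $\chi\xi_0+\chi'g(\xi_0,\hat c')N$ is admissible.

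\medskip
Now fix a compact set $I$ of parameters disjoint from $J$, an integer $m$, and one arc $Q_i$ of $Q$. Consider the curves such that
\[
\hat c(t)\notin Q_i\quad\text{and}\quad\hat c(t)\neq\hat c(t')\qquad\text{for all }t\in I\text{ and all }t'\text{ with }|t-t'|\geq1/m .
\]
They form an open subset of $\mathcal X$. By Claims 1 and 3 and compactness, any curve as in Claim 2 lies in a finite-dimensional family for which both coincidence conditions are transverse. Each involves two real variables and $n\geq3$ equations. By Sard's theorem, almost no member of the family has such a coincidence. So our open set is dense, and Baire's theorem concludes.
\end{proof}

\subsection{Accelerating a geodesic}

Fix a nonzero vector $v_0$ and a bounded open neighborhood $U$ of $v_0$ in $TM$. Set $\sigma=g_0(v_0,v_0)$, and let $\Sigma=\{v\neq0:\ g_0(v,v)=\sigma\}$.

\begin{lemma}\label{accel}
For every $\nu>0$, there are $\nu$-geodesics of $g_0$ with initial velocity in $U\cap\Sigma$ along which $|\dot c|$ reaches arbitrarily large values.
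\end{lemma}

\begin{proof}
The geodesic vector field $G$ preserves the Liouville measure of $\Sigma$.

\medskip\noindent
\textbf{Case $\sigma\neq0$.} For a section $F$ of $\mathfrak{so}(TM,g_0)$, the vertical field $Y_F(v)=Fv$ is tangent to $\Sigma$ and preserves this measure too. Since $|v|^2\geq|\sigma|$ on $\Sigma$, the orbits of $G+Y_F$ are $\nu$-geodesics when $\|F\|_0$ is small. Let $\mathcal R$ be the set of vectors reached from $U\cap\Sigma$ by following finitely many of these fields in positive time. It is open in $\Sigma$. Smoothing the changes from one $F$ to the next moves the endpoint arbitrarily little, so it suffices to show that $\mathcal R$ is unbounded.

Suppose not. Each of these flows then maps the compact set $\overline{\mathcal R}$, in positive time, onto a compact subset of itself of the same measure. As $\overline{\mathcal R}$ is the closure of an open set, this subset is all of $\overline{\mathcal R}$. So $\overline{\mathcal R}$ is invariant under $G$ and $G+Y_F$ in both time directions. By the product formula for flows, it is invariant under their difference $Y_F$. It therefore contains an orbit of the connected Lorentz group in some tangent space. Such an orbit is unbounded, a contradiction.

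\medskip\noindent
\textbf{Case $\sigma=0$.} Bounded subsets of the null cone have finite measure, because the measure is homogeneous of degree $n-2>0$. Suppose that $|\dot c|\to0$ along every geodesic issued from $U\cap\Sigma$. These geodesics are then forward complete. For some $V_1$, a subset of $U\cap\Sigma$ of positive measure lies in the set of vectors whose forward orbit is bounded by $V_1$. This set is forward invariant and has finite measure. Poincar\'e's theorem gives a recurrent vector in $U\cap\Sigma$, a contradiction.

Take then a geodesic $(c,\kappa)$ issued from $U\cap\Sigma$, with $|c'|=1$ and $t\in[0,\infty[$, along which $V=|\dot c|$ does not tend to $0$. The weighted curve $(c,\kappa+\nu/2)$ is a $\nu$-geodesic. Its speed $Ve^{\nu t/2}$ is unbounded.
\end{proof}

\begin{proposition}\label{lasso}
For every $\nu>0$ there are a weighted curve $(c,\kappa)$ defined on $[0,\infty[$, a solution $V>0$ of $V'=\kappa V$, and numbers $a,p\geq1$, such that:
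\begin{enumerate}
\item $V(0)\,c'(0)\in U$;
\item $\big||c'|-1\big|\leq\nu$,\quad $|\kappa|\leq K$,\quad $|D^0c'+\kappa c'|\leq\nu$,\quad $|g_0(c',c')-\sigma/V^2|\leq\nu$;
\item on $[a,\infty[$, both $c$ and $\kappa$ are $p$-periodic, $\int_a^{a+p}\kappa>0$, and $|\sigma|/V^2\leq\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\nu'$ much smaller than $\nu$, take $V_0\geq e^K\sup_U|v|$ with $|\sigma|/V_0^2\leq\nu'$, and let $m$ be a large integer. By Lemma \ref{accel}, there is a $\nu'$-geodesic issued from $U\cap\Sigma$ whose final speed exceeds $V_0e^{Km}$. Parametrize it so that $|c'|=1$; its speed is then $V$. By (\ref{kappa}), $|\kappa|\leq K-1$.

For $0\leq j\leq m$, let $t_j$ be the last time at which $V=V_0e^{Kj}$. We have $t_0\geq1$ and $t_{j+1}-t_j\geq1$, and $V\geq V_0$ after $t_0$. Since $SM$ is compact and $m$ is large, two of these times $a<b$ are such that $c'(a)$ and $c'(b)$ are $\nu'$-close. Set $p=b-a$. Then $\int_a^b\kappa\geq K$.

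The curve $c'$ is an orbit of the normalized geodesic field on $SM$, up to an error $O(\nu')$ in its derivative. By Gronwall's inequality and (\ref{kappa}), on $[b-\ell,b]$ the curves $c(t)$ and $c(t-p)$ are $O(\nu')$-close in the $C^2$ norm, and $\kappa(t)-\kappa(t-p)=O(\nu')$. On this interval, use a chart and a fixed cutoff function to pass from $(c(t),\kappa(t))$ to $(c(t-p),\kappa(t-p))$. Then continue periodically, and redefine $V$ by $V'=\kappa V$.

The result is smooth. The quantities $|c'|$, $g_0(c',c')$, the defect and $\int_a^b\kappa$ have changed by $O_\ell(\nu')$. The new function $V$ is at least $V_0/2$ on $[a,b]$, and it is multiplied by a factor greater than $1$ at each period. So (1)--(3) hold if $\nu'$ is small enough.
\end{proof}

\section{Incompleteness of generic Lorentzian metrics}\label{S4}

\subsection{Connecting a geodesic to a sink}

\begin{proposition}\label{connect}
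There are pairs $(g,v)\in\mathcal L(M)\times TM$ arbitrarily close to $(g_0,v_0)$, with $g(v,v)=\sigma$, such that the direction of the geodesic issued from $v$ converges to that of a sink of $g$.
\end{proposition}

\begin{proof}
Let $U$ be a small neighborhood of $v_0$, and let $\eps>0$ be small. With the notation of Lemmas \ref{realize} and \ref{osc}, choose successively
\[
\delta=\delta(\eps),\qquad\eps_1=\frac{\delta}{4C_0},\qquad0<\eta\leq\tfrac14\min\big(\delta,\delta(\eps_1)\big),\qquad\nu=\frac\eta{10}.
\]
Let $(c,\kappa)$, $V$, $a$, $p$ be given by Proposition \ref{lasso}. We widen the cones by setting
\[
g_\eta=g_0-\eta\,\langle\cdot,\cdot\rangle .
\]
We may assume that $\ell$ is so small that, for all small $\eta$, every Riemannian ball of radius $8\ell$ lies in a convex normal neighborhood of $g_\eta$.

\medskip\noindent
\textbf{Step 1: creating a sink.} View the periodic part of $c$ as a closed curve, with $a$ as a subdivision point. On it $|g_0(c',c')|\leq2\nu$, so that
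\[
\eta/2\leq-g_\eta(c',c')\leq2\eta .
\]
Lemma \ref{osc}, applied to $g_\eta$ with $w=0$, gives a closed null $\eps_1$-geodesic of $g_\eta$ with weight $\kappa$. It is not a pregeodesic on any step. Indeed, the ends of a step are joined by the timelike curve $c$ inside a convex neighborhood, so they are not joined there by a null geodesic.

By Lemma \ref{genpos}, we can deform this curve into an embedded closed null $\eps_1$-geodesic $\gamma$, without changing it near $t=a$. By (\ref{ends}),
\begin{equation}\label{gamma}
\gamma(a)=c(a),\qquad\gamma'(a)=c'(a)+\zeta_\infty\,\overline{c'(a)},
\end{equation}
where $\zeta_\infty$ is the small root making this vector null for $g_\eta$. The multiplier of $\gamma$ is $\exp\int_a^{a+p}\kappa>1$. Lemmas \ref{realize} and \ref{makesink} now give a smooth metric $g_1$ for which $\gamma$ is a sink, with
\[
g_1=g_\eta\ \text{ along }\gamma,\qquad\|g_1-g_\eta\|_0\leq\eta/10,\qquad\|g_1-g_0\|_1\leq\delta .
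\]
Let $B$ be the neighborhood of $\Gamma$ given by Lemma \ref{trap}.

\medskip\noindent
\textbf{Step 2: reaching the basin.} Set $w=\sigma/V^2$. Then $w'=-2\kappa w$ and $w(t)\to0$ as $t\to\infty$. By Proposition \ref{lasso} and the bound on $\|g_1-g_\eta\|_0$, we have on all of $[0,\infty[$
\[
\eta/2\leq w-g_1(c',c')\leq2\eta .
\]
So Lemma \ref{osc} applies to the metric $g_1$ and to the restriction of $c$ to $[0,a+mp]$, for every integer $m\geq1$. It gives an $\eps$-geodesic $\tilde c$ of $g_1$ whose velocity $V\tilde c'$ has squared norm $\sigma$.

By (\ref{ends}), the initial velocity of $\tilde c$ is within $O(\eta)$ of $U$. Its endpoint is $c(a)=\gamma(a)$, where $g_1=g_\eta$. Compare (\ref{ends}) with (\ref{gamma}): since $w(a+mp)\to0$, the final tangent vector of $\tilde c$ tends to $\gamma'(a)$ as $m\to\infty$. We fix $m$ such that its direction lies in the interior of $B$.

The acceleration of $\tilde c$ is orthogonal to its velocity, so it can be written $F(s)\dot{\tilde c}$ with $F(s)$ skew-symmetric for $g_1$. Prolong $\tilde c$ by letting $F$ fall smoothly to zero in a very short time. After a small change of $F$ during this time if necessary, we obtain an $\eps$-geodesic ray which is eventually a geodesic with direction in $B\smallsetminus\Gamma$. By Lemma \ref{trap}, its direction converges to $\Gamma$.

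\medskip\noindent
\textbf{Step 3: making the ray a geodesic.} Choose a point $x\notin\gamma$ on the geodesic part of the ray. Since the ray converges to $\gamma$, there is a last time $b$ at which it passes through $x$. The set
\[
Q=\gamma\cup\tilde c([b,\infty[)
\]
is compact, and is a countable union of compact arcs. For small $\beta>0$, the curve $\tilde c$ is an embedded geodesic on $J=[b-\beta,b]$, and $\tilde c(J)\cap Q=\{x\}$.

By Lemma \ref{genpos}, we can deform $\tilde c|_{[0,b]}$ slightly, leaving it fixed on $J$, into an embedded $\eps$-geodesic that meets $Q$ only at its endpoint. We keep the same value of $\sigma$. Its defect is supported in $[0,b-\beta]$, whose image is disjoint from $Q$. Lemma \ref{realize} then gives a smooth metric $g$, equal to $g_1$ near $Q$, for which this arc is a geodesic, and
\[
\|g-g_0\|_1\leq\delta+C_0\eps\leq(1+C_0)\,\eps .
\]
For $g$, the whole ray is a geodesic and $\gamma$ is still a sink. The initial velocity $v$ of the ray satisfies $g(v,v)=\sigma$, and is as close to $v_0$ as we wish when $U$ and $\eps$ are small.
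\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{connect} and Lemma \ref{trap}, there is a pair $(g,v)$ close to $(g_0,v_0)$, with $g(v,v)=\sigma$, such that $v$ is stably forward incomplete. This property is open in $(g,v)$. Apply the same result to $(g,-v)$. We get a pair $(g',-v')$, so close that $v'$ is still stably forward incomplete for $g'$, and such that $-v'$ is too. Then $v'$ is stably incomplete, and $g'(v',v')=\sigma$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{opendense}}]
By Proposition \ref{connect}, the metrics with a sink are dense in $\mathcal L(M)$. Let $g$ be such a metric. The interior of the set $B$ of Lemma \ref{trap} contains timelike and spacelike directions of $g$, hence of all nearby metrics. By (2) and (3) of that lemma, all smooth metrics close to $g$ have the required properties.
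\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{generic}}]
Let $(U_i)$ be a countable base of open subsets of the complement of the zero section in $TM$. The set $\mathcal O_i\subset\mathcal L^1(M)$ of metrics with a stably incomplete vector in $U_i$ is open. It is dense by Theorem \ref{main}.

Let $\mathcal N_i$ be the set of metrics with a null vector in $U_i$, and let $\mathcal N_i'$ be the set of those with a stably incomplete null vector in $U_i$. A nonzero null vector is a regular zero of $v\mapsto g(v,v)$, so both sets are open. By Theorem \ref{main}, $\mathcal N_i'$ is dense in $\mathcal N_i$. Hence the union $\mathcal O_i'$ of $\mathcal N_i'$ with the complement of $\overline{\mathcal N_i}$ is open and dense.

Let $g\in\bigcap_i(\mathcal O_i\cap\mathcal O_i')$. Every $U_i$ contains a stably incomplete vector of $g$, and every $U_i$ that meets the null cone of $g$ contains a null one. The set of stably incomplete vectors is open by definition.
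\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{noncompact}}]
All constructions take place in a fixed compact neighborhood of the imprisoned end, on which the constants above are defined. Parametrize this end by Riemannian arc length. It has arbitrarily close directions at times which differ by at least $1$. The interpolation in the proof of Proposition \ref{lasso} then gives a closed weighted curve for which $|c'|-1$, the defect and $g_0(c',c')$ are arbitrarily small.

Reversing its orientation changes the sign of $\oint\kappa$, so we may assume $\oint\kappa\geq0$. Adding a small constant to $\kappa$, we get $\oint\kappa>0$. Now carry out Step 1 of Proposition \ref{connect} with $g_\eta=g_0-\eta\chi\langle\cdot,\cdot\rangle$, where $\chi$ has compact support and equals $1$ on the fixed neighborhood. This produces a sink, and Lemma \ref{trap} concludes.
\end{proof}

\subsection{Examples and non-examples}

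\begin{example}[\textbf{Widening the cones is necessary}]\label{rigid}
Consider the flat metric $2\,dt\,dz+dy^2$ on $(\R^2_{t,y}/\Lambda)\times(\R_z/\Z)$, where the lattice $\Lambda$ contains no nonzero multiple of $\partial_t$. The null geodesics tangent to $\partial_t$ in the torus $\{z=0\}$ are recurrent. Along a suitably oriented causal curve we have $t'\geq0$, $z'\leq0$ and $2t'z'+y'^2\leq0$. A closed causal curve in the slab $|z|<1/2$ would therefore have $z'=y'=0$, which is impossible. So these geodesics cannot be closed up inside the slab by a perturbation that vanishes along the closed curve, as that of Lemma \ref{realize} does.
\end{example}

\begin{example}[\textbf{Some complete geodesics may persist}]
Take the product metric $-dt^2+h$ on $S^1\times S$, with $(S,h)$ a closed Riemannian manifold. For every nearby smooth metric, the cover $\R\times S$ has a compact Cauchy hypersurface. By Tipler's theorem \cite{Ti}, such a metric has a closed timelike geodesic, which is complete. So the conclusion of Corollary \ref{opendense} cannot be strengthened to the incompleteness of all geodesics.
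\end{example}

\begin{example}[\textbf{Compactness is necessary}]
Minkowski space is globally hyperbolic and complete. By \cite{BE}, all metrics in a fine $C^1$-neighborhood of it are timelike and null complete. In agreement with Proposition \ref{noncompact}, none of its null geodesics is imprisoned.
\end{example}

\end{document}
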